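\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathsf T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\kf}[1]{\lVert #1\rVert_{(2),2}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

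\title[The B\"ottcher--Wenzel inequality with two Ky Fan norms]{The generalized B\"ottcher--Wenzel
inequality: two Ky Fan norms and the cases of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in the inequality $\norm{XZY-YZX}_2\le\norm X_2\norm Z_2\norm Y_2$ for complex rectangular
matrices, any two of the three Frobenius norms on the right can be replaced by the Ky Fan $(2),2$ norm, which
involves only the two largest singular values.  For the pair $X,Z$ this proves a conjecture of Suzuki, who
obtained the inequality with one Ky Fan norm.  For the pair $X,Y$ it sharpens a theorem of Nobori.  The bounds
are attained whatever the singular values of the two chosen factors, the third Frobenius norm cannot be replaced
as well, and we determine all cases of equality.  The proof places the left side below a quadratic form that
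depends affinely on a parameter, and bounds this form at two other values of the parameter.  One of these bounds
is Suzuki's two-vector inequality, of which we give a short new proof.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The conjecture}
Let $s_1(X)\ge s_2(X)\ge\cdots$ be the singular values of a complex matrix $X$, continued by zeros, and let
\[
\norm X_2=\Bigl(\sum_ks_k(X)^2\Bigr)^{1/2},\qquad \kf X=\bigl(s_1(X)^2+s_2(X)^2\bigr)^{1/2},\qquad
\norm X_{\mathrm{op}}=s_1(X)
\]
be its Frobenius, Ky Fan $(2),2$ and operator norms.  The inequality
$\norm{XY-YX}_2\le\sqrt2\norm X_2\norm Y_2$ was proposed by B\"ottcher and Wenzel \cite{BW2005} and proved in
\cite{VongJin,Lu2011,BW2008}.  Audenaert \cite{Audenaert} proved it with $\kf X$ in place of $\norm X_2$.
Suzuki \cite[Theorem~1.2]{Suzuki} recently obtained the generalization
\begin{equation}\label{eq:Suzuki}
\norm{XZY-YZX}_2\le\norm X_2\,\kf Z\,\norm Y_2 ,
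\end{equation}
which contains the weighted commutator inequality conjectured by Mayumi, Kimura, Ohno and Chru\'sci\'nski
\cite{MKOC}.  His paper ends with a conjecture that combines \eqref{eq:Suzuki} with Audenaert's refinement.

\begin{conjecture}[{\cite[Conjecture~5.1]{Suzuki}}]\label{conj}
If $n\ge2$ and $X,Y,Z\in M_n=M_n(\C)$, then $\norm{XZY-YZX}_2\le\kf X\kf Z\norm Y_2$.
\end{conjecture}

The right side can be smaller than that of \eqref{eq:Suzuki} by a factor of $\sqrt{n/2}$.

\subsection{Known results}
Table~\ref{tab} collects the earlier bounds that are closest to ours.

\begin{table}[ht]
\caption{Upper bounds for $\norm{XZY-YZX}_2$.}\label{tab}
\begin{tabular}{@{}ll@{}}
\toprule
Bound & Reference\\
\midrule
$\norm X_2\norm Z_2\norm Y_2$ & L\'aszl\'o \cite{Laszlo} (real square matrices), Nobori \cite{Nobori}\\
$\sqrt2\,\kf X\norm Z_2\norm Y_{\mathrm{op}}$ & Nobori \cite{Nobori}\\
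$\sqrt2\,\kf X\norm Z_{\mathrm{op}}\norm Y_2$ & Shi and Zhang \cite{ShiZhang}, conjectured in \cite{Nobori}\\
$\norm X_2\kf Z\norm Y_2$ & Suzuki \cite{Suzuki}\\
\bottomrule
\end{tabular}
\end{table}

According to \cite{Suzuki}, the last bound was found earlier for positive definite $Z$ by Shikunov
\cite{Shikunov}, and for positive definite $Z$ and a factor $X$ of rank one by Nicolas \cite{Nicolas}.
Conjecture~\ref{conj} is verified in \cite[Section~5]{Suzuki} in three cases: $X$ has rank at most two,
$s_1(Z)=s_2(Z)$, or $s_1(X)=s_2(X)$.  We know of no later progress on it.  Equality was studied for the
B\"ottcher--Wenzel inequality in \cite{CVW}, for Audenaert's refinement in \cite{CFL}, and for the last two
bounds of the table in \cite{ShiZhang} and \cite{Suzuki}.

\subsection{Main results}
We prove Conjecture~\ref{conj}, together with its counterpart for the two outer factors.

\begin{theorem}[two Ky Fan norms]\label{thm:main}
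For all $p,q\ge1$, $X,Y\in M_{p\times q}(\C)$ and $Z\in M_{q\times p}(\C)$,
\begin{align}
\norm{XZY-YZX}_2&\le\kf X\,\kf Z\,\norm Y_2 ,\label{eq:adj}\\
\norm{XZY-YZX}_2&\le\kf X\,\norm Z_2\,\kf Y .\label{eq:opp}
\end{align}
If $p,q\ge2$, then in each inequality the singular values of the two factors measured by $\kf\cdot$ can be
prescribed arbitrarily, and equality is attained with a nonzero third factor.
\end{theorem}

The left side is symmetric in $X$ and $Y$, so any two factors may carry the Ky Fan norm.  Since
$\kf\cdot\le\min\{\norm\cdot_2,\sqrt2\norm\cdot_{\mathrm{op}}\}$, the theorem contains every bound in
Table~\ref{tab}.  The inequality with three Ky Fan norms is false, even if the left side is weakened to
$\kf{XZY-YZX}$ (Section~\ref{sec:end}).

For positive definite $\omega$ put $\norm A_\omega=\norm{A\omega^{1/2}}_2$.  The substitution $X=A\omega^{1/2}$,
$Y=B\omega^{1/2}$, $Z=\omega^{-1/2}$ of \cite{Suzuki} gives the following.

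\begin{corollary}[weighted form]\label{cor:weighted}
Let $n\ge2$ and let $\omega\in M_n$ be positive definite, with smallest eigenvalues $\lambda_1\le\lambda_2$.
For all $A,B\in M_n$,
\begin{align*}
\norm{AB-BA}_\omega^2&\le(\lambda_1^{-1}+\lambda_2^{-1})\,\kf{A\omega^{1/2}}^2\,\norm B_\omega^2,\\
\norm{AB-BA}_\omega^2&\le\Tr(\omega^{-1})\,\kf{A\omega^{1/2}}^2\,\kf{B\omega^{1/2}}^2 .
\end{align*}
\end{corollary}

The first line is the inequality conjectured in \cite{MKOC}, with the trace of $A\omega A^*$ replaced by the sum
of its two largest eigenvalues.

To describe equality, fix one of \eqref{eq:adj}, \eqref{eq:opp} and call the factor measured by $\norm\cdot_2$
the \emph{free factor}.  After bordering with zeros we may assume $p=q=n\ge2$.  We call a triple of nonzero
matrices \emph{planar} if there are unitaries $U,V$ with
\[
UXV=X_0\oplus X_1,\qquad UYV=Y_0\oplus Y_1,\qquad V^*ZU^*=Z_0\oplus Z_1\qquad(X_0,Y_0,Z_0\in M_2)
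\]
such that
\begin{enumerate}
\item[(i)] $\norm{X_0}_2$, $\norm{Z_0}_2$, $\norm{Y_0}_2$ equal the respective norms on the right side of the
inequality (in particular the second block of the free factor is zero);
\item[(ii)] $X_0$, $Y_0$ and the adjugate $\adj Z_0$ are mutually orthogonal for the trace inner product.
\end{enumerate}

\begin{theorem}[equality]\label{thm:eq}
Nonzero $X,Y,Z\in M_n$, $n\ge2$, give equality in \eqref{eq:adj}, respectively \eqref{eq:opp}, if and only if
the free factor is a sum of matrices each of which forms a planar triple with the other two factors.  In
\eqref{eq:adj} one summand suffices unless $s_2(X)/s_1(X)=s_2(Z)/s_1(Z)$.  In \eqref{eq:opp} one summand suffices
unless $s_1(X)=s_2(X)$ and $s_1(Y)=s_2(Y)$.
\end{theorem}

Sums are needed.  For $a\ge b\ge0$, $a>0$, the matrices $X=\diag(a,-b,-b)$, $Z=\diag(a,b,b)$ and
$Y=E_{12}+E_{31}$, where $E_{ij}$ are the matrix units, satisfy $XZY-YZX=(a^2+b^2)(E_{12}-E_{31})$.  They give
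equality in \eqref{eq:adj}, and the two summands of $Y$ belong to different planes.

\subsection{Sketch of the proof}
We treat \eqref{eq:adj} and \eqref{eq:opp} together.  Write $A,B$ for the two factors measured by $\kf\cdot$ and
$W$ for the free factor, up to adjoints, and let $\kf A=\kf B=1$.

\emph{Convexity.}  As in \cite{Suzuki,Shikunov}, we may assume that $A$ and $B$ have singular values
$s_1\ge s_2=\dots=s_n$.  The square of the left side is then at most $\Psi_{\mu_B}$, where $\Psi_\nu$ is a
quadratic form in $(A^*W,WA^*)$ that is affine in $\nu\in[0,1]$, and $\mu_B=s_1(B)^2-s_2(B)^2$.

\emph{The value $\nu=1$.}  The bound $\Psi_1\le\norm W_2^2$ is the two-vector inequality of \cite{Suzuki}.  There
it rests on a determinant identity for a $4\times4$ matrix.  We derive it from the fact that the largest singular
value of a skew-symmetric matrix is multiple, a device used for the ordinary commutator in \cite{BW2008,Lu2012}.

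\emph{A second value of $\nu$.}  This is the main new step.  Take a plane containing the first right singular
vectors of $A$ and $B$, and a plane containing the first left ones.  The traces of $A^*W$ and $WA^*$ over these
planes give $\Psi_\nu\le\norm W_2^2$ for one explicit value of $\nu$.

\emph{Exchanging $A$ and $B$.}  If this value satisfies $\nu\le\mu_B$, the two bounds give
$\Psi_{\mu_B}\le\norm W_2^2$.  The condition $\nu\le\mu_B$ holds for at least one of the orders $(A,B)$ and
$(B,A)$.  The two orders give adjoint maps, which have the same norm.

The proof of Theorem~\ref{thm:main} is self-contained.  That of Theorem~\ref{thm:eq} uses one lemma from
\cite{Suzuki}, stated below as Lemma~\ref{lem:Suzuki}.

\section{From the conjecture to a family of quadratic forms}

\emph{Conventions.}  From now on $n\ge2$, $\ip XY=\Tr(X^*Y)$, and $\norm\cdot$ is the Frobenius or Euclidean
norm.  We write $X^\T$ for the transpose and $\bar X$ for the entrywise conjugate.

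\subsection{Normalisation}
For $A,B,W\in M_n$ put $M=A^*W$, $N=WA^*$ and
\begin{align*}
\cT_{A,B}W&=BA^*W-WA^*B=BM-NB,\\
\cT'_{A,B}W&=BW^*A-AW^*B=BM^*-N^*B .
\end{align*}
The letter $\cS$ stands for either $\cT$ or $\cT'$.  We have $XZY-YZX=\cT_{Z^*,X}Y=\cT'_{Y,X}Z^*$, and bordering
with zeros changes none of the norms.  So \eqref{eq:adj} and \eqref{eq:opp} amount to
\begin{equation}\label{eq:goal}
\norm{\cS_{A,B}W}\le\norm W\qquad\text{whenever }\kf A=\kf B=1 .
\end{equation}
Cyclicity of the trace gives, for both choices of $\cS$,
\begin{equation}\label{eq:adjoint}
\re\ip V{\cS_{A,B}W}=\re\ip W{\cS_{B,A}V}.
\end{equation}
Hence the real linear maps $\cS_{A,B}$ and $\cS_{B,A}$ have the same norm.

We regard $A,B,W$ as maps from one copy of $\C^n$, the domain, to another, the codomain.  Then $M$ acts on the
domain and $N$ on the codomain, and orthonormal bases may be chosen independently in the two spaces.  We call $A$
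\emph{two-level} if, in some pair of orthonormal bases,
\[
A=\diag(\alpha,\beta,\dots,\beta),\qquad\alpha\ge\beta\ge0,\quad\alpha^2+\beta^2=1 .
\]
Such a pair of bases is a \emph{frame} of $A$.  Its first vectors are denoted by $f$ in the domain and $f'$ in the
codomain.  For $B$ we use the letters $\gamma,\delta,g,g'$ in place of $\alpha,\beta,f,f'$.  For any $A$ with
$\kf A=1$ put $\mu_A=s_1(A)^2-s_2(A)^2\in[0,1]$.

By the singular value decomposition, a matrix with $\kf A=1$ has the form
$\diag(\alpha,\beta\cos\theta_2,\dots,\beta\cos\theta_n)$ in suitable bases, with $\alpha=s_1(A)$ and
$\beta=s_2(A)$.  Thus
\begin{equation}\label{eq:mean}
A=\tfrac12(A_++A_-),\qquad A_\pm=\diag(\alpha,\beta e^{\pm i\theta_2},\dots,\beta e^{\pm i\theta_n}),
\end{equation}
and $A_\pm$ are two-level.  Since $\cS_{A,B}$ is real bilinear in $(A,B)$, it suffices to prove \eqref{eq:goal} for
two-level $A$ and $B$.

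Given a pair of orthonormal bases, we partition all matrices according to $n=1+(n-1)$, so that $M_{11}$ is a
scalar and $M_{22}\in M_{n-1}$.  Put $d=M_{11}-N_{11}$, $\Delta=M_{22}-N_{22}$ and, for $0\le\nu\le1$,
\[
\Psi_\nu=\norm{M_{12}}^2+\norm{M_{21}}^2+\norm{N_{12}}^2+\norm{N_{21}}^2
+\frac{1+\nu}2\,\abs d^2+\frac{1-\nu}2\,\norm\Delta^2 .
\]

\begin{lemma}\label{lem:Psi}
Let $B$ be two-level.  In a frame of $B$ we have $\norm{\cS_{A,B}W}^2\le\Psi_{\mu_B}$.  For $\cS=\cT$, equality
holds if and only if
\begin{equation}\label{eq:align}
\delta M_{12}=-\gamma N_{12},\qquad\gamma M_{21}=-\delta N_{21}.
\end{equation}
For $\cS=\cT'$ the condition is \eqref{eq:align} with $\gamma$ and $\delta$ exchanged.
\end{lemma}

\begin{proof}
We have $\gamma^2=(1+\mu_B)/2$, $\delta^2=(1-\mu_B)/2$ and
\begin{equation}\label{eq:blocks}
BM-NB=\begin{pmatrix}\gamma d&\gamma M_{12}-\delta N_{12}\\ \delta M_{21}-\gamma N_{21}&\delta\Delta\end{pmatrix}.
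\end{equation}
Apply $\norm{\gamma x-\delta y}^2+\norm{\delta x+\gamma y}^2=\norm x^2+\norm y^2$ to the off-diagonal blocks.  For
$\cT'$ replace $(M,N)$ by $(M^*,N^*)$, which leaves $\Psi_\nu$ unchanged.
\end{proof}

\subsection{The two-vector inequality}
The quantity $\Psi_1$ depends only on the first vectors $\psi_2$ and $\psi_1$ of the bases of the domain and the
codomain.  For positive definite $A$ it is the functional $\Upsilon(\psi_1,\psi_2)$ of \cite{Suzuki}, formed with
$D=A$ and $X=W$.  The next statement is therefore due to Suzuki \cite[Theorem~1.6 and Corollary~3.8]{Suzuki}.  We
also take the use of Ky Fan's principle in \eqref{eq:KF} from \cite[Lemma~2.20]{Suzuki}, where the bound $G\ge0$ is
credited to Nicolas.  The remaining steps replace the determinant computation.

\begin{proposition}[two-vector inequality]\label{prop:2V}
If $\kf A=1$, then $\Psi_1\le\norm W^2$ in every pair of orthonormal bases.
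\end{proposition}

\begin{proof}
Write
\[
A^*=\begin{pmatrix}x&b^\T\\ c&C\end{pmatrix},\qquad W=\begin{pmatrix}w&u^\T\\ v&L\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}0&-c^\T&b^\T\\ c&0&C\\ -b&-C^\T&0\end{pmatrix},
\]
with $b,c,u,v\in\C^{n-1}$.  Then $d=b^\T v-c^\T u$, $M_{21}=wc+Cv$ and $N_{12}^\T=wb+C^\T u$.  Up to sign, these
are the components of $\Sigma\xi$, where $\xi$ is the column vector $(w,u,v)$.  Adding the terms $M_{12}$ and
$N_{21}$, we obtain
\begin{equation}\label{eq:Psi1}
\Psi_1=\norm{\Sigma\xi}^2+\norm{xu+L^\T b}^2+\norm{xv+Lc}^2 .
\end{equation}

\emph{Step 1: Ky Fan's principle.}  For orthonormal $y,z$ one has $\norm{A^*y}^2+\norm{A^*z}^2\le1$, and the same
holds for the transpose of $A^*$.  Taking for $y$ the first basis vector gives, for all $u,v$,
\begin{equation}\label{eq:KF}
\begin{aligned}
\abs{b^\T v}^2+\norm{Cv}^2&\le(1-\abs x^2-\norm c^2)\norm v^2,\\
\abs{c^\T u}^2+\norm{C^\T u}^2&\le(1-\abs x^2-\norm b^2)\norm u^2 .
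\end{aligned}
\end{equation}
A unit vector $v$ with $\abs{b^\T v}=\norm b$ shows that $G:=1-\abs x^2-\norm b^2-\norm c^2\ge0$.  Consider the
Hermitian form $\cD(w,u,v)=(1-\abs x^2)\norm\xi^2-\norm{\Sigma\xi}^2$.  We have $\cD(w,0,0)=G\abs w^2$, and
\eqref{eq:KF} gives
\begin{equation}\label{eq:R}
\cD(0,u,v)\ge\norm b^2\norm u^2+\norm c^2\norm v^2+2\re\bigl(b^\T v\,\overline{c^\T u}\bigr)=\norm R^2,
\qquad R:=\bar bu^\T+vc^* .
\end{equation}

\emph{Step 2: $\cD$ is positive semidefinite.}  Suppose that the largest eigenvalue $\lambda$ of $\Sigma^*\Sigma$
is positive, and let $\eta$ be an eigenvector for it.  Since $\Sigma^\T=-\Sigma$, the nonzero vector
$\overline{\Sigma\eta}$ is also an eigenvector for $\lambda$, and it is orthogonal to $\eta$.  So the eigenspace
contains a nonzero vector with first coordinate $0$, and \eqref{eq:R} gives $\lambda\le1-\abs x^2$.  This also holds
if $\lambda=0$.  Hence $\cD^{1/2}$ is a seminorm.  With $\rho=\cD(w,u,v)^{1/2}$, the triangle inequality and
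\eqref{eq:R} yield
\[
\norm R\le\rho+\sqrt G\,\abs w .
\]

\emph{Step 3: completing squares.}  Put $\ell=\norm L$.  The cross terms in the last two norms of \eqref{eq:Psi1}
add up to $2\re(\bar x\ip RL)$.  These two squared norms therefore have a sum of at most
\[
\abs x^2(\norm u^2+\norm v^2)+2\abs x\ell\bigl(\rho+\sqrt G\abs w\bigr)+(\norm b^2+\norm c^2)\ell^2 .
\]
As $\norm W^2=\norm\xi^2+\ell^2$ and $\norm{\Sigma\xi}^2=(1-\abs x^2)\norm\xi^2-\rho^2$, we conclude that
\begin{align*}
\norm W^2-\Psi_1&\ge\rho^2+\abs{xw}^2+(\abs x^2+G)\ell^2-2\abs x\ell\bigl(\rho+\sqrt G\abs w\bigr)\\
&=(\rho-\abs x\ell)^2+\bigl(\abs{xw}-\sqrt G\,\ell\bigr)^2\ge0.\qedhere
\end{align*}
\end{proof}

\section{Traces over two planes and the proofs of the theorems}

\subsection{An intermediate form}
Let $P$ and $Q$ be orthogonal projections of rank two on the domain and the codomain, respectively.  Put
$t_\pm=\frac12\bigl(\Tr(PM)\pm\Tr(QN)\bigr)$ and
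\[
\cN_\epsilon=\norm M^2+\norm N^2-\frac{\abs{t_+}^2}{1+\epsilon}+\frac{\abs{t_-}^2}\epsilon\quad(\epsilon>0),
\qquad \cN_0=\norm M^2+\norm N^2-\abs{t_+}^2 .
\]
These quantities do not depend on bases, so we can estimate them from above in a frame of $A$ and from below in a
frame of $B$.  For $\epsilon>0$ we have $\cN_0\le\cN_\epsilon$, with equality only if $t_+=t_-=0$.  In statements
about equality we write $\tau_+=\abs{t_+}/(1+\epsilon)$ and $\tau_-=\abs{t_-}/\epsilon$.

We say that $(P,Q)$ is \emph{adapted} to a frame if the ranges of $P$ and $Q$ contain its first vectors.  In that
frame, $P=1\oplus hh^*$ and $Q=1\oplus kk^*$ with unit vectors $h,k\in\C^{n-1}$.  Put
\[
e=\tfrac12\bigl(1-\abs{h^*k}^2\bigr),\qquad H_\pm=\tfrac12(hh^*\pm kk^*).
\]
Then $\ip{H_+}{H_-}=0$, $\norm{H_+}^2=1-e$ and $\norm{H_-}^2=e$.  For $E\in M_{n-1}$ let $[E]_\pm$ be the norm of
the orthogonal projection of $E$ onto $\C H_\pm$.  Thus
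\[
\abs{\ip{H_+}E}=\sqrt{1-e}\,[E]_+,\qquad\abs{\ip{H_-}E}=\sqrt e\,[E]_-,\qquad[E]_+^2+[E]_-^2\le\norm E^2 .
\]
We write $e_A$ and $e_B$ for the values of $e$ in the frames of $A$ and $B$.  When $\mu_A>0$, respectively
$\mu_B>0$, we put
\[
\epsilon_A=\frac{e_A(1-\mu_A)}{2\mu_A},\qquad\epsilon_B=\frac{e_B(1-\mu_B)}{2\mu_B}.
\]

\begin{lemma}[upper bound]\label{lem:upper}
Let $A$ be two-level with $0<\mu_A<1$, and let $(P,Q)$ be adapted to a frame of $A$.  Then
$\cN_{\epsilon_A}\le\norm W^2$.  If equality holds, then in this frame $W_{22}\in\C H_+$ when $e_A=0$, while for
$e_A>0$
\begin{equation}\label{eq:equp}
\mu_A\abs{W_{11}}=\alpha\tau_+,\qquad\mu_A^2\norm{W_{22}}^2=\beta^2\bigl((1-e_A)\tau_+^2+e_A\tau_-^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We omit the subscript $A$, so that $\mu=\alpha^2-\beta^2$ and $\epsilon=e\beta^2/\mu$.  In the frame, $M=AW$ and
$N=WA$.  Hence
\begin{gather*}
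\norm M^2+\norm N^2=\norm W^2+\mu\abs{W_{11}}^2-\mu\norm{W_{22}}^2,\\
t_+=\alpha W_{11}+\beta\ip{H_+}{W_{22}},\qquad t_-=\beta\ip{H_-}{W_{22}} .
\end{gather*}
In particular $\abs{t_-}^2=\epsilon\mu[W_{22}]_-^2$.  By the Cauchy--Schwarz inequality,
\[
\alpha^2\abs{W_{11}}^2\le\Bigl(\abs{t_+}+\beta\sqrt{1-e}\,[W_{22}]_+\Bigr)^2
\le\Bigl(1+\epsilon+\frac{\beta^2(1-e)}\mu\Bigr)\Bigl(\frac{\abs{t_+}^2}{1+\epsilon}+\mu[W_{22}]_+^2\Bigr).
\]
The first factor on the right equals $1+\beta^2/\mu=\alpha^2/\mu$.  So
$\mu\abs{W_{11}}^2\le\abs{t_+}^2/(1+\epsilon)+\mu[W_{22}]_+^2$, and
\[
\cN_\epsilon\le\norm W^2-\mu\bigl(\norm{W_{22}}^2-[W_{22}]_+^2-[W_{22}]_-^2\bigr)\le\norm W^2 .
\]
This includes the case $e=0$, in which $H_-=0$.

Equality forces $W_{22}\in\spn\{H_+,H_-\}$ and equality in both estimates of $\alpha^2\abs{W_{11}}^2$.  For $e>0$
the latter gives $\mu[W_{22}]_+=\beta\sqrt{1-e}\,\tau_+$ and $\mu\abs{W_{11}}=\alpha\tau_+$.  Together with
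$\mu[W_{22}]_-=\beta\sqrt e\,\tau_-$ this is \eqref{eq:equp}.
\end{proof}

\begin{lemma}[lower bound]\label{lem:lower}
Let $B$ be two-level, let $(P,Q)$ be adapted to a frame of $B$, and form $\Psi_\nu$ in this frame.
\begin{enumerate}
\item[(a)] If $e_B>0$, $\epsilon>0$ and $\nu=e_B/(e_B+2\epsilon)$, then $\Psi_\nu\le\cN_\epsilon$.  Equality implies
\begin{equation}\label{eq:eqlow}
\nu\abs d=\tau_-,\qquad\nu^2\norm\Delta^2=(1-e_B)\tau_-^2+e_B\tau_+^2 .
\end{equation}
\item[(b)] If $e_B=0$, then $\Psi_0\le\cN_0$.  Equality implies $M_{22}+N_{22}\in\C H_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e=e_B$, $s=M_{11}+N_{11}$ and $S=M_{22}+N_{22}$.  The parallelogram law gives
\begin{equation}\label{eq:par}
2\bigl(\norm M^2+\norm N^2-\Psi_\nu\bigr)=\abs s^2+\norm S^2+\nu\norm\Delta^2-\nu\abs d^2 .
\end{equation}
From $hh^*=H_++H_-$ and $kk^*=H_+-H_-$ we get
\[
2t_+=s+\ip{H_+}S+\ip{H_-}\Delta,\qquad d=2t_--\ip{H_+}\Delta-\ip{H_-}S .
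\]

(a) Apply the Cauchy--Schwarz inequality to these two identities:
\begin{align*}
4\abs{t_+}^2&\le\Bigl(1+(1-e)+\frac e\nu\Bigr)\Bigl(\abs s^2+[S]_+^2+\nu[\Delta]_-^2\Bigr),\\
\abs d^2&\le\Bigl(2\epsilon+\frac{1-e}\nu+e\Bigr)\Bigl(\frac{2\abs{t_-}^2}\epsilon+\nu[\Delta]_+^2+[S]_-^2\Bigr).
\end{align*}
Since $e/\nu=e+2\epsilon$, the first factors on the right are $2(1+\epsilon)$ and $1/\nu$.  Dividing by them and
adding, we find
\[
\frac{2\abs{t_+}^2}{1+\epsilon}+\nu\abs d^2\le\abs s^2+\norm S^2+\nu\norm\Delta^2+\frac{2\abs{t_-}^2}\epsilon .
\]
By \eqref{eq:par} this is $\Psi_\nu\le\cN_\epsilon$.

In case of equality, $\norm\Delta^2=[\Delta]_+^2+[\Delta]_-^2$ and both Cauchy--Schwarz inequalities are
equalities.  The first gives $\nu[\Delta]_-=\sqrt e\,\tau_+$.  The second gives
$\nu[\Delta]_+=\sqrt{1-e}\,\tau_-$ and $\nu\abs d=\tau_-$.

(b) Here $H_-=0$ and $\norm{H_+}=1$, so $2\abs{t_+}^2\le\abs s^2+[S]_+^2$.  Now \eqref{eq:par} gives
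$2(\cN_0-\Psi_0)\ge\norm S^2-[S]_+^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
For sharpness we use the following form of \cite[Proposition~3.9]{Suzuki}, which allows singular $Z$.

\begin{lemma}[the case $n=2$]\label{lem:n2}
For $X,Y,Z\in M_2$, the number $\norm{XZY-YZX}^2$ is the Gram determinant of $X$, $Y$ and $\adj Z$.  For nonzero
matrices it equals $\norm X^2\norm Y^2\norm Z^2$ if and only if $X,Y,\adj Z$ are mutually orthogonal.
\end{lemma}

\begin{proof}
If $U,V$ are unitary, $\adj(V^*ZU^*)$ is a unimodular multiple of $U(\adj Z)V$.  So we may assume
$Z=\diag(z_1,z_2)$ with $z_1,z_2\ge0$ and $z_1^2+z_2^2=1$.  Put $x_0=z_1x_{11}-z_2x_{22}$, and define $y_0$ in the
same way.  Then $(x_0,x_{12},x_{21})$ are orthonormal coordinates of the component of $X$ orthogonal to the unit
vector $\adj Z=\diag(z_2,z_1)$, and
\[
XZY-YZX=\begin{pmatrix}z_2(x_{12}y_{21}-y_{12}x_{21})&x_0y_{12}-y_0x_{12}\\
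y_0x_{21}-x_0y_{21}&-z_1(x_{12}y_{21}-y_{12}x_{21})\end{pmatrix}.
\]
The first claim is now Lagrange's identity.  The second is the case of equality in Hadamard's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{eq:goal} for two-level $A,B$.  By continuity we may assume $0<\mu_A,\mu_B<1$.  Fix frames of $A$
and $B$.  Choose $P$ with $f,g$ in its range and $Q$ with $f',g'$ in its range, so that $(P,Q)$ is adapted to both
frames.  By \eqref{eq:adjoint} we may exchange $A$ and $B$, and we may therefore assume
\[
\epsilon_A\ge\epsilon_B .
\]
If $e_B=0$, put $\nu=0$.  If $e_B>0$, then $\epsilon_A>0$, and we put
\[
\nu=\frac{e_B}{e_B+2\epsilon_A}\le\frac{e_B}{e_B+2\epsilon_B}=\mu_B .
\]
In both cases $\nu\le\mu_B$.  Form $\Psi$ in the frame of $B$.  Lemmas~\ref{lem:lower} and~\ref{lem:upper}, with
$\cN_0\le\cN_{\epsilon_A}$ when $e_B=0$, give
\begin{equation}\label{eq:chain}
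\Psi_\nu\le\cN_{\epsilon_A}\le\norm W^2 .
\end{equation}
Proposition~\ref{prop:2V} gives $\Psi_1\le\norm W^2$.  Since $\Psi$ is affine in its parameter and
$\mu_B\in[\nu,1]$, it follows that $\Psi_{\mu_B}\le\norm W^2$.  By Lemma~\ref{lem:Psi} this proves
\eqref{eq:goal}, and hence \eqref{eq:adj} and \eqref{eq:opp}.

For sharpness let $p,q\ge2$.  We may assume that neither prescribed sequence of singular values is zero.  Given
the singular values $x_k$ of $X$, take
$X=\bigl(\begin{smallmatrix}0&x_1\\x_2&0\end{smallmatrix}\bigr)\oplus\diag(x_3,\dots)$, where diagonal matrices may
be rectangular.  In \eqref{eq:adj}, given the singular values $z_k$, take $Z=\diag(z_1,z_2,\dots)$ and
$Y=\diag(z_1,-z_2)\oplus0$.  In \eqref{eq:opp}, given the singular values $y_k$, take
$Y=\diag(y_1,-y_2,y_3,\dots)$ and $Z=\diag(y_1,y_2)\oplus0$.  Lemma~\ref{lem:n2} gives equality in both cases.
\end{proof}

\subsection{Equality}
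Let $\kf A=\kf B=1$, and let $\cE(A,B)$ be the set of all $W$ with $\norm{\cS_{A,B}W}=\norm W$.  By \eqref{eq:goal}
it is the null space of a positive semidefinite Hermitian form, hence a linear subspace.

We say that a pair $(P,Q)$ of projections of rank two \emph{splits} $A$ if $\norm{QAP}=1$.  Since $\norm{AP}\le1$
and $\norm{QA}\le1$, this implies $QA=AP$.  We call $W\in\cE(A,B)$ \emph{planar} if $W=QWP$ for a pair that splits
both $A$ and $B$.  By Lemma~\ref{lem:n2}, the nonzero planar elements correspond exactly to the planar triples of
Theorem~\ref{thm:eq}.  So the condition of that theorem is sufficient, and it remains to decompose each
$W\in\cE(A,B)$ into planar elements.

If $W\in\cE(A,B)$ and $V=\cS_{A,B}W$, then \eqref{eq:goal} and \eqref{eq:adjoint} give $\cS_{B,A}V=W$.  Thus
$\cS_{A,B}$ and $\cS_{B,A}$ are mutually inverse additive maps between $\cE(A,B)$ and $\cE(B,A)$.  They send planar
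elements to planar elements, so we may again exchange $A$ and $B$.

\begin{lemma}[transfer]\label{lem:transfer}
Let $A_\pm,B_\pm$ be as in \eqref{eq:mean}.  Then $\cE(A,B)\subseteq\cE(A_+,B_+)$.  A nonzero $W\in\cE(A,B)$ that is
planar for $(A_+,B_+)$ is planar for $(A,B)$.
\end{lemma}

\begin{proof}
Let $W\in\cE(A,B)$ with $\norm W=1$.  The unit vector $V=\cS_{A,B}W$ is the mean of the four matrices
$\cS_{A_\pm,B_\pm}W$, each of norm at most $1$.  So all four equal $V$, which proves the inclusion.  It also gives
$V=\cS_{A,B_+}W=\cS_{A_+,B}W$.

If $(P,Q)$ splits $A_+$ and $B_+$, and $W=QWP$, then $V=QVP$.  Hence
$V=Q(\cS_{A,B_+}W)P=\cS_{QAP,B_+}W$, and Theorem~\ref{thm:main} yields $\norm{QAP}\ge1$.  So the pair splits $A$.
In the same way it splits $B$.
\end{proof}

We need Suzuki's description of equality in Proposition~\ref{prop:2V}.  In our notation it reads as follows.

\begin{lemma}[{\cite[Lemma~3.11]{Suzuki}}]\label{lem:Suzuki}
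Let $n\ge3$, let $A$ be two-level with $0<\mu_A<1$, and let $W\ne0$.  Suppose that $\Psi_1=\norm W^2$ in a pair of
orthonormal bases with first vectors $g,g'$.  Then one of the following holds.
\begin{enumerate}
\item[(A)] $W=QWP$ for a pair $(P,Q)$ that splits $A$ and satisfies $Pg=g$, $Qg'=g'$.
\item[(B)] $g\in\C f$, $g'\in\C f'$, $W_{11}=0$ and $W_{22}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
For $n=2$ take $P=Q=I$.  Let $n\ge3$ and $W\in\cE(A,B)$, $\norm W=1$.  Up to exchanging $A$ and $B$, there are
three cases.

\emph{Case 1: $\mu_A=\mu_B=0$.}  The matrices $\hat A=\sqrt2A$ and $\hat B=\sqrt2B$ are contractions, and so are
$K=\hat B\hat A^*$ and $L=\hat A^*\hat B$.  For both choices of $\cS$, the matrix $2\cS_{A,B}W$ is a difference of
two matrices of norm at most $\norm W$, and the real part of their inner product is $\re\ip W{KWL^*}$.  Hence
$\cE(A,B)=\{W:KWL^*=-W\}$.

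A contraction is the orthogonal sum of a unitary and a matrix of spectral radius less than $1$.  So $\cE(A,B)$ is
spanned by the matrices $uv^*$, where $u,v$ are unit vectors with $Ku=\zeta u$, $Lv=-\zeta v$ and $\abs\zeta=1$.
For such $u,v$, the vectors $u'=\hat A^*u$ and $v'=\hat Bv$ have norm one, and
\[
\hat Au'=u,\qquad\hat Bu'=\zeta u,\qquad\hat Av=-\bar\zeta v',\qquad\hat Bv=v' .
\]
As $Lu'=\zeta u'$, we have $u'\perp v$, and then $u\perp v'$.  The projections onto $\spn\{u',v\}$ and
$\spn\{u,v'\}$ therefore split $A$ and $B$, and $uv^*$ is planar.

\emph{Case 2: $\mu_B=1$ and $\mu_A\in\{0,1\}$.}  Here $B=g'g^*$.  First let $\cS=\cT$.  Choose $P$ with $g,A^*g'$ in
its range and $Q$ with $g',Ag$ in its range.  Then $\cT_{A,B}=\cT_{QAP,B}$, so Theorem~\ref{thm:main} shows that
$(P,Q)$ splits $A$.  It also splits $B$.  The map $\cT_{A,B}$ preserves the decomposition of a matrix into the four
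blocks determined by $P$ and $Q$, so each block of $W$ lies in $\cE(A,B)$.  The block $QWP$ is planar.  The block
$(I-Q)W(I-P)$ is mapped to $0$, and so it vanishes.

Suppose that $W_1=QW(I-P)\ne0$.  From $\cT_{A,B}W_1=g'(Ag)^*W_1$ we get $\norm{Ag}=1$ and $W_1=(Ag)u^*$ with
$u\perp g$.  Then $A=(Ag)g^*$, so $\mu_A=1$, and $W_1$ is planar with $P$ replaced by the projection onto
$\spn\{g,u\}$.  The block $(I-Q)WP$ is treated symmetrically.  In particular $W$ itself is planar if $\mu_A=0$.

Now let $\cS=\cT'$.  If $A=f'f^*$, choose $P$ with $f,g$ and $Q$ with $f',g'$ in their ranges.  This pair splits $A$
and $B$, and $\cT'_{A,B}W$ depends only on $QWP$, so $W=QWP$.  If $\mu_A=0$, work in a frame of $A_+$, where
$A_+=I/\sqrt2$ and $\cT'_{A_+,B}W=\cT_{A_+,B}W^*$.  We have just shown that $W^*=QW^*P$ for a pair splitting $A_+$
and $B$.  In this frame $P=Q$, so $W=QWP$, and Lemma~\ref{lem:transfer} applies.

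\emph{Case 3: $0<\mu_A<1$.}  In the first three steps we write $A,B$ for the two-level matrices $A_+,B_+$.  If
$0<\mu_B<1$, we choose $(P,Q)$ and $\nu$ as in Section~\ref{sec:proof}, having ordered the two matrices so that
$\epsilon_A\ge\epsilon_B$.

\emph{Step 1: $\Psi_{\mu_B}=\Psi_1=1$ in a frame of $B$.}  For $\mu_B=1$ this follows from Lemma~\ref{lem:Psi} and
Proposition~\ref{prop:2V}.

Let $0<\mu_B<1$.  The affine function $\Psi$ is at most $1$ on $[\nu,1]$ and equals $1$ at $\mu_B$.  If
$\nu<\mu_B$, it is constant.  If $\nu=\mu_B$, then $\epsilon_A=\epsilon_B>0$ and both inequalities in
\eqref{eq:chain} are equalities.  From $\Psi_1\le\Psi_{\mu_B}$ we get $\abs d\le\norm\Delta$, so $\tau_-\le\tau_+$ by
\eqref{eq:eqlow}.  By \eqref{eq:blocks}, the inequality $\abs d\le\norm\Delta$ says that $V=\cS_{A,B}W$ satisfies
$\abs{V_{11}}/\gamma\le\norm{V_{22}}/\delta$ in the frame of $B$.  This conclusion rests only on Lemma~\ref{lem:Psi}
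and Proposition~\ref{prop:2V}, so it applies to $W=\cS_{B,A}V$ as well.  Thus
$\abs{W_{11}}/\alpha\le\norm{W_{22}}/\beta$ in the frame of $A$, and \eqref{eq:equp} gives $\tau_+\le\tau_-$.  Hence
$\tau_+=\tau_-$, $\abs d=\norm\Delta$, and $\Psi$ is again constant.

Let $\mu_B=0$.  Since $\sqrt2B$ is unitary, $B$ has a frame with $g=f$.  Choose $Q$ with $f',g'$ in its range, and
put $P=2B^*QB$.  This pair is adapted to both frames, and $e_B=0$.  So
$1\le\Psi_0\le\cN_0\le\cN_{\epsilon_A}\le1$.  If $e_A>0$, then $t_\pm=0$, and \eqref{eq:equp} gives $W_{22}=0$ in the
frame of $A$.  If $e_A=0$, then $W_{22}\in\C hh^*$ in that frame.  In either case the compression of $M$ to
$f^\perp=g^\perp$ is a multiple of $P-gg^*$.  In the frame of $B$ this means $M_{22}\in\C H_+$, and
Lemma~\ref{lem:lower}(b) gives $\Delta\in\C H_+$.  As $H_+$ is a projection of rank one and $\Tr M=\Tr N$, we obtain
$\norm\Delta=\abs{\Tr\Delta}=\abs d$.  This completes Step~1.

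It follows that equality holds in Lemma~\ref{lem:Psi}, and that Lemma~\ref{lem:Suzuki} applies.

\emph{Step 2: in alternative \textup{(A)}, $W$ is planar.}  Let $(P,Q)$ now be the pair given by (A).  It is adapted
to the frame of $B$, and it splits $B$ if $\delta=0$ or $e_B=0$.  Suppose that $\delta>0$ and $e_B>0$, so that $h,k$
are linearly independent.  Since $M=PMP$ and $N=QNQ$, we have $M_{21},M_{12}^*\in\C h$ and $N_{21},N_{12}^*\in\C k$.
The equality conditions of Lemma~\ref{lem:Psi} force these four blocks to vanish.  So $M=m_1\oplus m_2hh^*$ with
scalars $m_1,m_2$, and Step~1 gives $\abs d=\norm\Delta=1$.

The restrictions of $M$ and $N$ to the two planes are similar, via $A^*$, and $d\ne0$.  Hence
$N=m_2\oplus m_1kk^*$, and
\[
0=\norm\Delta^2-\abs d^2=4e_B\re(\bar m_1m_2).
\]
It follows that $1=\abs d^2=\abs{m_1}^2+\abs{m_2}^2=\norm{A^*W}^2\le\alpha^2<1$, a contradiction.

\emph{Step 3: alternative \textup{(B)}.}  In the frame of $B$ we have $A=a\oplus\beta K$ with $\abs a=\alpha$ and $K$
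unitary, and
\[
W=W_1+W_2,\qquad W_1=\begin{pmatrix}0&u^*\\0&0\end{pmatrix},\qquad W_2=\begin{pmatrix}0&0\\v&0\end{pmatrix}.
\]
Then $M_{12}=\bar au^*$, $N_{12}=\beta(Ku)^*$, $M_{21}=\beta K^*v$ and $N_{21}=\bar av$.  For $\cS=\cT'$ the equality
conditions of Lemma~\ref{lem:Psi} would give $\alpha\gamma=\beta\delta$, which is impossible.  For $\cS=\cT$,
conditions \eqref{eq:align} give $\alpha\delta=\beta\gamma$, $Ku\in\C u$ and $Kv\in\C v$.  If $u\ne0$, the projection
onto $\C\oplus\C u$, taken for both $P$ and $Q$, splits $A$ and $B$, and $W_1=QW_1P$.  The same holds for $v$ and
$W_2$.

\emph{Step 4: return to the original $A,B$.}  In alternative (A), Lemma~\ref{lem:transfer} shows that $W$ is planar.
In alternative (B) we have $\mu_B=\mu_A>0$, so the first frame vectors are unique up to phases.  By \eqref{eq:mean},
the original $A$ and $B$ are then block diagonal for the partition in Step~3.  Hence $\cT_{A,B}W_1$ and
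$\cT_{A,B}W_2$ are orthogonal, and $W_1,W_2\in\cE(A,B)$.  Those that are nonzero are planar by
Lemma~\ref{lem:transfer}.

More than one summand was used only in Case~1 and, for $\cS=\cT$, in Case~2 with $\mu_A=1$ and in alternative (B).
In all of these $\mu_A=\mu_B$.  This proves the last two assertions of the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:end}

For $W$ of the same size as $Z$, the form $\Tr(XZYW-YZXW)$ is invariant under cyclic permutations of $(X,Z,Y,W)$.
By duality, Theorem~\ref{thm:main} therefore bounds its modulus by the product of the Ky Fan $(2),2$ norms of any
two of the four matrices and the Frobenius norms of the other two.  Inequality \eqref{eq:adj} covers neighbouring
positions, and \eqref{eq:opp} covers opposite positions.

A third Ky Fan norm is not possible.  Take $Z=I_4$ and
\[
X=\begin{pmatrix}1&\sqrt2\\0&-1\end{pmatrix}\oplus\frac12\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
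Y=\begin{pmatrix}1&-\sqrt2\\0&-1\end{pmatrix}\oplus\frac12\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The first blocks have squared singular values $2\pm\sqrt3>\frac14$, so $\kf X^2\kf Z^2\kf Y^2=32$.  The singular
values of $XY-YX$ are $4\sqrt2,\frac12,\frac12,0$, and so already $\kf{XZY-YZX}^2=32+\frac14$.

Theorem~\ref{thm:main} is optimal when the singular values of two factors and the Frobenius norm of the third are
given.  We have not determined the best bound when the singular values of all three factors are prescribed.

\begin{thebibliography}{99}

\bibitem{Audenaert} K.~M.~R. Audenaert, \emph{Variance bounds, with an application to norm bounds for commutators},
Linear Algebra Appl. \textbf{432} (2010), 1126--1143.

\bibitem{BW2005} A.~B\"ottcher and D.~Wenzel, \emph{How big can the commutator of two matrices be and how big is it
typically?}, Linear Algebra Appl. \textbf{403} (2005), 216--228.

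\bibitem{BW2008} A.~B\"ottcher and D.~Wenzel, \emph{The Frobenius norm and the commutator}, Linear Algebra Appl.
\textbf{429} (2008), 1864--1885.

\bibitem{CFL} C.-M. Cheng, K.-S. Fong and W.-F. Lei, \emph{On some norm inequalities involving the commutator and
$XY-YX^T$}, Linear Algebra Appl. \textbf{438} (2013), 2793--2807.

\bibitem{CVW} C.-M. Cheng, S.-W. Vong and D.~Wenzel, \emph{Commutators with maximal Frobenius norm}, Linear Algebra
Appl. \textbf{432} (2010), 292--306.

\bibitem{Laszlo} L.~L\'aszl\'o, \emph{A norm inequality for three matrices}, Electron. J. Linear Algebra
\textbf{38} (2022), 221--226.

\bibitem{Lu2011} Z.~Lu, \emph{Normal scalar curvature conjecture and its applications}, J. Funct. Anal.
\textbf{261} (2011), 1284--1308.

\bibitem{Lu2012} Z.~Lu, \emph{Remarks on the B\"ottcher--Wenzel inequality}, Linear Algebra Appl. \textbf{436}
(2012), 2531--2535.

\bibitem{MKOC} A.~Mayumi, G.~Kimura, H.~Ohno and D.~Chru\'sci\'nski, \emph{B\"ottcher--Wenzel inequality for weighted
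Frobenius norms and its application to quantum physics}, Linear Algebra Appl. \textbf{700} (2024), 35--49.

\bibitem{Nicolas} J.~Nicolas, preprint (2026), cited after \cite[Section~1.2]{Suzuki}.

\bibitem{Nobori} M.~Nobori, \emph{A generalization of the B\"ottcher--Wenzel inequality for three rectangular
matrices}, Linear Algebra Appl. \textbf{725} (2025), 135--144.

\bibitem{ShiZhang} S.~Shi and J.~Zhang, \emph{Proof of Nobori's generalized B\"ottcher--Wenzel inequality
conjecture}, arXiv:2609.23520 (2026).

\bibitem{Shikunov} Shikunov, preprint dated 26 September 2026, cited after \cite[Section~1.2]{Suzuki}.

\bibitem{Suzuki} T.~Suzuki, \emph{The weighted B\"ottcher--Wenzel inequality: cases of equality and a Ky Fan norm
form}, arXiv:2611.28196, version of 28 November 2026.

\bibitem{VongJin} S.-W. Vong and X.-Q. Jin, \emph{Proof of B\"ottcher and Wenzel's conjecture}, Oper. Matrices
\textbf{2} (2008), 435--442.

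\end{thebibliography}

\end{document}
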